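\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbf{T}}
\newcommand{\Ts}{\mathbf{T}^{s}}
\newcommand{\Th}{\mathbf{S}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nat}{\mathsf{N}}
\newcommand{\sProp}{\mathsf{sProp}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\UIP}{\mathsf{UIP}}
\newcommand{\FE}{\mathsf{FE}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\Const}{\mathsf{Const}}
\newcommand{\Hed}{\mathsf{Hed}}
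\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\isSet}{\mathsf{isSet}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\lambda}

\title{Non-conservativity and exact axiomatization\\ of definitional proof irrelevance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study what a sort of strict, that is, definitionally proof-irrelevant, propositions adds to intensional Martin-L\"of type theory. We show that the extension is not conservative, even over uniqueness of identity proofs and excluded middle. Strict propositions also prove that every $\neg\neg$-separated type is a set, and we show that Martin-L\"of type theory alone does not. Both countermodels interpret the empty type by two exceptions that are exchanged by a symmetry. Over uniqueness of identity proofs, the new theorems are exactly the consequences of one axiom: there is an empty type whose two binary projections are equal. We derive this from a version of Hofmann's conservativity theorem that does not assume function extensionality.
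\end{abstract}

\section{Introduction}

\subsection*{Informal motivation}

A proposition is \emph{strict} if any two of its proofs are judgmentally equal. Strict propositions underlie the setoid model of \cite{alt99}, and they make subset types convenient in dependently typed programming (cf.\ \cite{werner}). They are now available in Agda, Rocq, and Lean. In the design of \cite{gcst}, they form a separate sort that is closed under universal quantification and contains an empty proposition, which can be eliminated into every type.

One would like such a feature to be \emph{conservative}: it should shorten proofs without proving new statements of the original language. The classical tool for results of this kind is Hofmann's theorem \cite{hof95}, developed further by \cite{oury} and \cite{wst}. It says that equality reflection is conservative over intensional type theory with two axioms:
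\begin{itemize}
\item uniqueness of identity proofs ($\UIP$);
\item function extensionality ($\FE$).
\end{itemize}
Strict propositions can be interpreted using equality reflection (cf.\ \cite{gcst}), so this approach applies when both axioms are present. The problem of adding strict equalities without $\UIP$ is studied by \cite{bocquet}, with a view to homotopy type theory. These results do not tell us whether strict propositions are conservative over intensional type theory itself. To our knowledge, that question has not been settled.

A second question turns out to be related. Hedberg \cite{hedberg} proved that a type with decidable equality is a set. This was generalized by \cite{keca13,keca17} to \emph{separated} types, those in which $\neg\neg(x=y)$ implies $x=y$. Hedberg's proof needs no axiom, whereas the generalization uses extensionality for functions into the empty type. One may ask whether this assumption can be removed.

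We answer both questions in the negative. We then determine, over $\UIP$, precisely which new theorems strict propositions prove.

\subsection*{Overview of the work}

The simplest counterexample to conservativity mentions only the empty type $\zero$:
\[
\Const\;:=\;\Sigma(\kappa:\zero\to\zero).\;
(\la x\,y.\,\kappa\,x)=_{\zero\to\zero\to\zero}(\la x\,y.\,\kappa\,y).
\]
With strict propositions, we let $\kappa$ pass through the empty proposition, and the equation holds by reflexivity.

Several models refute $\FE$ (cf.\ \cite{bpt,pt,ch}), but refuting $\Const$ requires more: no choice of $\kappa$ may work. We use the exceptional translation of P\'edrot and Tabareau \cite{pt}, in which $\zero$ becomes a type $E$ of exceptions. For $E$ we take two points that are exchanged by a group, as in Fraenkel's permutation models. A witness of $\Const$ would then single out one of the points. Over groupoids, the same construction yields a separated type that is not a set.

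For the converse direction, we prove that reflection of \emph{closed} equations is conservative over $\UIP$ alone. As in \cite{hof95}, we take a quotient by propositional equality. We apply it to the standard interpretation of type theory in itself (cf.\ \cite{ak,kkk}), where every open term has become a closed function, so that we never need to reason under a binder. It follows that, over $\UIP$, strict propositions amount to a single closed axiom. It also follows that, over $\UIP$, definitional proof irrelevance is conservative over propositional proof irrelevance, again without $\FE$.

Section~\ref{formal} describes the systems and derives some consequences of strict propositions. Section~\ref{models} contains the two model constructions. The main theorems are proved in Section~\ref{main}, and Section~\ref{conclusion} states what remains open.

\section{Formal presentation of type theory with strict propositions}\label{formal}

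\subsection{Syntax}

We write $\equiv$ for judgmental equality and $=$ for the identity type.

\begin{defi}[The system $\T$]
The system $\T$ is intensional Martin-L\"of type theory in which every type has a level $n\in\mathbb N$. Its type formers are the following:
\begin{itemize}
\item a universe $\U_n$ of level $n+1$, whose elements correspond bijectively to the types of level $n$ (we leave the bijection implicit);
\item $\Pi$, $\Sigma$, and $+$, whose level is the maximum of the levels of their arguments;
\item a unit type $\one_n$ of level $n$, with element $\star$, where $\one:=\one_0$;
\item the empty type $\zero$ and the type $\nat$ of natural numbers, of level $0$;
\item identity types $a=_A b$, of the same level as $A$.
\end{itemize}
The formers $\Pi$, $\Sigma$, and $\one_n$ have their $\beta$- and $\eta$-rules. The formers $\zero$, $+$, $\nat$, and $=$ have dependent eliminators into all types, with the usual $\beta$-rules and no $\eta$-rules.
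\end{defi}

Formally, $\T$ is a generalized algebraic theory \cite{cartmell}, namely that of categories with families \cite{dybjer} with this structure. As in \cite{kkk}, contexts also carry a level, so the sorts are
\[
\mathsf{Con}_i,\qquad \mathsf{Sub}_{i,j}(\Delta,\Gamma),\qquad
\mathsf{Ty}_{i,n}(\Gamma),\qquad \mathsf{Tm}_{i,n}(\Gamma,A).
\]
The empty context has level $0$, and $\Gamma.A$ has level $\max(i,n)$. The syntax is the initial model. An ordinary category with families with these type formers is a model, with all its contexts placed in every $\mathsf{Con}_i$.

\begin{defi}[Extensions]
An \emph{extension} of $\T$ is obtained by adding a well-ordered sequence of closed constants and of judgmental equations between closed terms.

A theory \emph{proves} a closed type if it has a closed term of that type. It is \emph{consistent} if it does not prove $\zero$. We write $\Th+A$ for $\Th$ with a new constant of type $A$. A theory containing $\Th$ is \emph{conservative} over $\Th$ if every closed type of $\Th$ that it proves is already proved by $\Th$.
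\end{defi}

\noindent\textbf{Notations.}
We put $\neg A:=A\to\zero$ and
\begin{align*}
\isSet(A)&:=\Pi(x\,y:A).\,\Pi(p\,q:x=y).\,p=q,\\
\Sep(A)&:=\Pi(x\,y:A).\,\neg\neg(x=y)\to x=y.
\end{align*}
The following axioms are always taken at all levels:
\begin{align*}
\UIP&:=\Pi(A:\U_n).\,\isSet(A),\\
\EM&:=\Pi(A:\U_n).\,A+\neg A,\\
\FE&:=\Pi A\,B.\,\Pi(f\,g:\Pi(x:A).\,B\,x).\,(\Pi x.\,f\,x=g\,x)\to f=g.
\end{align*}

\subsection{Typing rules for strict propositions}

\begin{defi}[The system $\Ts$]
The extension $\Ts$ of $\T$ has the following constants, for all levels $m,n$:
\[
\begin{array}{l@{\;:\;}l}
\sProp_n & \U_{n+1}\\
\Prf & \sProp_n\to\U_n\\[.5ex]
\mathsf{all} & \Pi(A:\U_m).\,(A\to\sProp_n)\to\sProp_{\max(m,n)}\\
\mathsf{lam} & \Pi A\,P.\,(\Pi(x:A).\,\Prf(P\,x))\to\Prf(\mathsf{all}\,A\,P)\\
\mathsf{app} & \Pi A\,P.\,\Prf(\mathsf{all}\,A\,P)\to\Pi(x:A).\,\Prf(P\,x)\\[.5ex]
\mathsf{sq} & \U_n\to\sProp_n\\
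\mathsf{in} & \Pi(A:\U_n).\,A\to\Prf(\mathsf{sq}\,A)\\
\mathsf{out} & \Pi(A:\U_n)(P:\sProp_m).\,(A\to\Prf\,P)\to\Prf(\mathsf{sq}\,A)\to\Prf\,P\\[.5ex]
\bot & \sProp_0\\
\mathsf{abs} & \Prf\,\bot\to\zero
\end{array}
\]
and the equations
\[
\la P\,p\,q.\,p\;\equiv\;\la P\,p\,q.\,q\;:\;
\Pi(P:\sProp_n).\,\Prf\,P\to\Prf\,P\to\Prf\,P.\tag{\textit{irr}}
\]
\end{defi}

\begin{rem}
By $\beta$ and $\eta$, the equation $(irr)$ is equivalent to the usual rule that $p\equiv q$ for all $p,q:\Prf\,P$, in any context. The computation rules for quantification and for the squash $\mathsf{sq}$ follow from it. Thus $\Ts$ is a form of the predicative system of \cite{gcst}. The type $\Prf\,P$ plays the role of their boxed proposition, here with an $\eta$-rule.
\end{rem}

All of this structure can be generated from a single type.

\begin{lem}\label{generate}
Let $\Th$ be a theory containing $\T$, and let $Z:\U_0$ be a closed type of $\Th$ such that $\la x\,y.\,x\equiv\la x\,y.\,y:Z\to Z\to Z$. Then all constants of $\Ts$ other than $\mathsf{abs}$ can be defined in $\Th$ so that $(irr)$ holds. If $\Th$ proves $\neg Z$, then $\mathsf{abs}$ can be defined as well.
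\end{lem}

\begin{proof}
We represent a proposition by a type of refutations:
\[
\begin{array}{lll}
\sProp_n:=\U_n, & \Prf\,P:=P\to Z, & \bot:=\one,\\
\mathsf{all}\,A\,P:=\Sigma(x:A).\,P\,x,\quad & \mathsf{sq}\,A:=A\to Z.\quad &
\end{array}
\]
Let $\mathsf{lam}$ and $\mathsf{app}$ be uncurrying and currying, and put
\[
\mathsf{in}\,A\,a:=\la k.\,k\,a,\qquad
\mathsf{out}\,A\,P\,h\,s:=\la u.\,s\,(\la a.\,h\,a\,u).
\]
Any two terms of type $Z$ in any context are judgmentally equal. For $p,q:P\to Z$ we therefore have $p\equiv\la u.\,p\,u\equiv\la u.\,q\,u\equiv q$, which gives $(irr)$. Given $\nu:\neg Z$, put $\mathsf{abs}\,p:=\nu\,(p\,\star)$.
\end{proof}

\begin{rem}
The type $Z:=\one$ satisfies the first hypothesis in $\T$. Hence $\Ts$ without $\mathsf{abs}$ is conservative over $\T$.
\end{rem}

\subsection{Consequences in the original language}

Besides $\Const$, we consider two further closed types of $\T$:
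\begin{align*}
\SE&:=\Sigma(Z:\U_0).\;\neg Z\times\bigl((\la x\,y.\,x)=_{Z\to Z\to Z}(\la x\,y.\,y)\bigr),\\
\Hed&:=\Pi(A:\U_0).\;\Sep(A)\to\isSet(A).
\end{align*}
The name $\SE$ stands for ``strict empty type''. It is folklore that a strict empty type makes negations proof-irrelevant. Part (3) below combines this observation with the argument of \cite{hedberg,keca13}.

\begin{lem}\label{consequences}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Both $\Ts$ and $\T+\FE$ prove $\SE$.
\item[\textup{(2)}] $\T$ proves $\SE\to\Const$.
\item[\textup{(3)}] $\T$ proves $\Const\to\Hed$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In $\Ts$, take $(\Prf\,\bot,\mathsf{abs},\refl)$. In $\T+\FE$, take $Z:=\zero$, since any two functions with domain $\zero$ are pointwise equal.

(2) Let $(Z,\nu,w):\SE$, and let $i:\zero\to Z$ be given by elimination. Put $\kappa:=\la x.\,\nu\,(i\,x)$. Applying the function $F\mapsto\la x\,y.\,\nu\,(F\,(i\,x)\,(i\,y))$ to the identification $w$ gives the required equation.

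(3) Let $(\kappa,w):\Const$ and $s:\Sep(A)$. For $p:x=y$, put
\[
c_{x,y}(p):=s\,x\,y\,(\la k.\,\kappa\,(k\,p))\;:\;x=y.
\]
For $p,q:x=y$, applying $F\mapsto s\,x\,y\,(\la k.\,F\,(k\,p)\,(k\,q))$ to $w$ gives $c_{x,y}(p)=c_{x,y}(q)$. Induction on $p$ gives $p=c_{x,x}(\refl)^{-1}\cdot c_{x,y}(p)$, and likewise for $q$. Hence $p=q$.
\end{proof}

\section{Model constructions}\label{models}

\subsection{Background}

Our countermodels are built over two standard models of $\T$. For these we work in ZFC with an increasing sequence of Grothendieck universes $V_0\in V_1\in\cdots$.

\begin{exa}[Presheaves]\label{presheaves}
Presheaves on a small category form a model of $\T+\UIP$ \cite{hof97,hslift}. Sums are computed pointwise. An identity type is pointwise a singleton or empty, according to whether the two terms agree.

Suppose that the category is a group $G$. Then a context is a $G$-set $\Gamma$. A type over $\Gamma$ is a family of sets $A(\gamma)$ with an action $A(\gamma)\to A(g\gamma)$, and a term is an equivariant section. Function types consist of all functions, with the action by conjugation. In particular, closed terms are fixed points.
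\end{exa}

\begin{exa}[Groupoids]\label{groupoids}
In the groupoid model \cite{hsgpd}, a context is a groupoid $\Gamma$. A type of level $n$ is a functor from $\Gamma$ to the groupoids in $V_n$, and $\U_n$ consists of these groupoids and their isomorphisms. Sums are pointwise disjoint unions. Identity types are hom-sets, viewed as discrete groupoids.

Write $BK$ for a group $K$ viewed as a one-object groupoid. Discrete types over $BK$ are $K$-sets. Their sums and function types are those of $K$-sets, and their terms are fixed points. For a fixed group $G$, slicing gives another model, whose contexts are the groupoids over $BG$ and whose empty context is $BG$.
\end{exa}

Both models satisfy $\FE$, so neither refutes any of our statements. The next construction changes the meaning of $\zero$.

\subsection{Interpretation of types with exceptions}

The following is the exceptional translation of \cite{pt}, adapted to $\Sigma$-types with $\eta$. We give the details because we need the explicit interpretation of each type. Expressions on the right-hand side are read in the given model $\M$.

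\begin{defi}
Let $\M$ be a model of $\T$, and let $E$ be a closed type of level $0$ in $\M$. The structure $\M^E$ has the contexts and substitutions of $\M$. Its types over $\Gamma$ are pairs $(A,r_A)$, where $A$ is a type of $\M$ over $\Gamma$ and $r_A$ is a term of type $E\to A$. Substitution acts componentwise. Terms and context extensions are those of the underlying type $A$. The type formers are interpreted as follows:
\[
\begin{array}{l|l|l}
\text{type of }\M^E & \text{underlying type} & \text{value of } r \text{ at } e:E\\ \hline
\Pi(x:A).\,B & \Pi(x:A).\,B & \la x.\,r_B\,e\\
\Sigma(x:A).\,B & \Sigma(x:A).\,B & (r_A\,e,\;r_B[x:=r_A\,e]\,e)\\
\one_n & \one_n & \star\\
\U_n & \Sigma(X:\U_n).\,E\to X & (\one_n,\la e'.\,\star)\\
\zero & E & e\\
A+B & (A+B)+E & \inr\,e\\
a=_Ab & (a=_Ab)+E & \inr\,e\\
\nat & \nat\times(\one+E) & (0,\inr\,e)
\end{array}
\]
\end{defi}

\begin{lem}[Soundness]\label{exceptions}
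$\M^E$ is a model of $\T$. If $\M$ satisfies $\UIP$, then so does $\M^E$. If $E$ has no closed term in $\M$, then $\zero$ has no closed term in $\M^E$.
\end{lem}

\begin{proof}
The term formers and equations for $\Pi$, $\Sigma$, and $\one_n$ are inherited from $\M$. By the $\eta$-rule for $\Sigma$, the terms of the new $\U_n$ correspond bijectively to the pairs $(A,r_A)$ of level $n$.

For the remaining formers, let $(C,r_C)$ be the motive of an elimination. We display its arguments in parentheses.
\begin{itemize}
\item For $\zero$, the eliminator sends $e:E$ to $r_C(e)\,e$.

\item For $A+B$, the constructors are $\inl\circ\inl$ and $\inl\circ\inr$. The eliminator is a nested case distinction that sends $\inr\,e$ to $r_C(\inr\,e)\,e$.

\item For $a=_Ab$, the constructor is $\inl\,\refl$. Let $d:C(a,\inl\,\refl)$. On $\inl\,p$, we use the identity eliminator of $\M$ with motive $C(b,\inl\,p)$ and base case $d$. On $\inr\,e$, we return $r_C(b,\inr\,e)\,e$.

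\item For $\nat$, zero is $(0,\inl\,\star)$, and the successor of $(k,t)$ is $(k+1,t)$. Given a base case $d$ and a step $s$, we construct an element of $C(k,t)$ by induction on $k$, with $t$ fixed. For $k=0$, we return $d$ on $\inl\,\star$ and $r_C(0,\inr\,e)\,e$ on $\inr\,e$. The induction step is $s\,(k,t)$.
\end{itemize}
In each case, the $\beta$-rules follow from those of $\M$, together with $\eta$ for $\Sigma$ and $\one$ in the last case. All the operations are defined by expressions of type theory, so they commute with substitution.

For $\UIP$, let $p,q:(a=b)+E$. If one of them is $\inr\,e$, then $\inr\,e$ has type $(p=q)+E$. Otherwise $p=q$ follows from $\UIP$ in $\M$. The last assertion holds because the underlying type of $\zero$ is $E$.
\end{proof}

\subsection{Interpretation by closed terms modulo propositional equality}

In this subsection, $\Th$ is an extension of $\T$ that proves $\UIP$.

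\begin{defi}
For a closed type $X$ of $\Th$, let $Q(X)$ be the set of closed terms of type $X$, where $x$ and $x'$ are identified if $\Th$ proves $x=_Xx'$. We write $[x]$ for the class of $x$. For a context $\Theta$, let $\Theta^\Sigma$ be the corresponding iterated $\Sigma$-type, starting from $\one$, and put $Q(\Theta):=Q(\Theta^\Sigma)$.
\end{defi}

A substitution gives a closed function between iterated $\Sigma$-types, and functions preserve identifications. Hence $Q$ is a functor from the category of contexts of $\Th$ to sets.

\begin{lem}\label{fibres}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Let $Y$ be a family over a closed type $X$, and let $x:X$ be closed. Then $[y]\mapsto[(x,y)]$ is a bijection from $Q(Y\,x)$ onto the fibre of $Q(\Sigma X\,Y)\to Q(X)$ over $[x]$.
\item[\textup{(2)}] $Q$ preserves the terminal object and the pullbacks of context projections.
\end{enumerate}
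\end{lem}

\begin{proof}
(1) Suppose that $[(x',y')]$ lies over $[x]$. Then there is a closed $p:x'=x$, and $\Th$ proves $(x',y')=(x,p_*y')$, where $p_*$ denotes transport. So the map is surjective.

Suppose that $\Th$ proves $(x,y)=(x,y')$. Then there is a closed $p:x=x$ for which $\Th$ proves $p_*y=y'$. By $\UIP$ we have $p=\refl$, so $\Th$ proves $y=y'$. So the map is injective.

(2) The set $Q(\one)$ is a singleton. Given a closed $f:X'\to X$, consider the comparison map
\[
Q\bigl(\Sigma(x':X').\,Y(f\,x')\bigr)\longrightarrow Q(X')\times_{Q(X)}Q(\Sigma X\,Y).
\]
By (1), the fibres of both sides over $[x']$ are identified with $Q(Y(f\,x'))$. Under these identifications, the comparison map is the identity.
\end{proof}

We now use $\Th$ in two roles. Let $\mathbb G$ denote the generalized algebraic theory that presents $\Th$. A context of $\mathbb G$ is a list of variables of the sorts $\mathsf{Con}$, $\mathsf{Sub}$, $\mathsf{Ty}$, and $\mathsf{Tm}$. We interpret $\mathbb G$ in the type theory $\Th$, following \cite{ak,kkk}.

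\begin{defi}[Standard interpretation]
The sorts of $\mathbb G$ are interpreted by
\[
\begin{array}{ll}
\mathsf{Con}_i\mapsto\U_i, & \mathsf{Sub}_{i,j}(D,C)\mapsto D\to C,\\
\mathsf{Ty}_{i,n}(C)\mapsto C\to\U_n,\qquad & \mathsf{Tm}_{i,n}(C,A)\mapsto\Pi(c:C).\,A\,c.
\end{array}
\]
The empty context is $\one$. The extension of $C$ by $A$ is $\Sigma(c:C).\,A\,c$, with its pairing and projections. Substitution is composition. Every type former and term former is applied pointwise. For example, the product of $A$ and $B$ is $\la c.\,\Pi(a:A\,c).\,B\,(c,a)$. An added constant $k$ is interpreted by $\la c.\,k$.
\end{defi}

\begin{lem}\label{standard}
The standard interpretation satisfies all equations of $\mathbb G$ judgmentally. It sends each closed type or term $t$ of $\Th$ to $\la(c:\one).\,t$, up to $\equiv$.
\end{lem}

\begin{proof}
The equations for substitutions and context extensions follow from $\beta$ and $\eta$ for $\Pi$, $\Sigma$, and $\one$. Each former commutes with substitution by $\beta$. Each computation or $\eta$-rule follows from the same rule of $\T$, applied under $\la c$.

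For $c:\Gamma^\Sigma$, let $\pi(c)$ be the list of its components. An induction on the syntax shows the following:
\begin{itemize}
\item a context $\Gamma$ is sent to $\Gamma^\Sigma$;
\item a type or term $t$ in context $\Gamma$ is sent to $\la c.\,t[\pi(c)]$;
\item a substitution $\sigma$ with domain $\Gamma$ is sent to the function that maps $c$ to the tuple $\sigma[\pi(c)]$.
\end{itemize}
Indeed, in the case of a former, we use its commutation with substitution and the equation $\pi(c,a)\equiv(\pi(c),a)$. The structural cases use $\beta$ and $\eta$ for tuples. In particular, a closed $t$ is sent to $\la c.\,t$.

Finally, we proceed along the well-ordered sequence that defines the extension. At each stage, the description just given shows that $\la c.\,k$ has the required type for a new constant $k$. It also shows that the two sides of a new closed equation have judgmentally equal interpretations.
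\end{proof}

We use the functorial semantics of generalized algebraic theories in the following form (cf.\ \cite{cartmell,frey}).
\begin{itemize}
\item An interpretation of $\mathbb G$ in $\Th$ induces a functor $I$ between their categories of contexts. It preserves the terminal object, the projections, and their pullbacks.
\item A set-valued functor on the contexts of $\mathbb G$ that preserves the terminal object and the pullbacks of projections determines a model of $\mathbb G$. The sorts are interpreted by the fibres of the images of projections, and the operations by the action of the functor. The environments for a context are, up to canonical bijection, the elements of its image.
\end{itemize}
By Lemmas~\ref{fibres} and~\ref{standard}, the functor $Q\circ I$ therefore determines a model $\mathcal Q$ of $\Th$.

\begin{lem}\label{quotient}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] If a closed type $A$ of $\Th$ has a term in $\mathcal Q$, then $\Th$ proves $A$.
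\item[\textup{(2)}] $\mathcal Q$ satisfies the following rule, in which the context is empty:
\[
\frac{\vdash p:a=_Ab}{\vdash a\equiv b:A}\tag{\textit{closed reflection}}
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A$ have level $n$. By Lemma~\ref{standard}, its value in $\mathcal Q$ is $[\la c.\,A]\in Q(\one\to\U_n)$. Its terms form the fibre of
\[
Q\bigl(\Sigma(B:\one\to\U_n).\,\Pi(c:\one).\,B\,c\bigr)\longrightarrow Q(\one\to\U_n)
\]
over this class. By Lemma~\ref{fibres}(1), this fibre is in bijection with $Q(\one\to A)$. If it is nonempty, we apply a representative to $\star$ and obtain a closed term of type $A$.

(2) The data $(A,a,b,p)$ of the premise form a context of $\mathbb G$. An environment for this context in $\mathcal Q$ is the class of a closed tuple
\[
A:\one\to\U_n,\qquad a,b:\Pi(c:\one).\,A\,c,\qquad p:\Pi(c:\one).\,a\,c=b\,c.
\]
By the $\eta$-rules, $a\equiv\la c.\,a\,\star$ and $b\equiv\la c.\,b\,\star$. Applying $x\mapsto\la c.\,x$ to $p\,\star$ therefore gives a closed proof of $a=b$. Hence $[(A,a)]=[(A,b)]$, which is the conclusion of the rule in $\mathcal Q$.
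\end{proof}

\section{Non-conservativity and axiomatization}\label{main}

For the first two theorems, let $G:=\mathbb Z/2$, and let $E$ be the set $\{0,1\}$ with the action of $G$ that exchanges its two points.

\begin{thm}[Non-conservativity]\label{noncons}
The theory $\T+\UIP+\EM+\neg\Const$ is consistent, whereas $\Ts$ proves $\Const$. Hence $\Ts$ is not conservative over $\T$. This remains true if $\UIP$, or $\UIP$ and $\EM$, are added to both theories.
\end{thm}

\begin{proof}
By Lemma~\ref{consequences}, $\Ts$ proves $\Const$. Let $\M$ be the model of $G$-sets from Example~\ref{presheaves}. By Lemma~\ref{exceptions}, $\M^E$ is a model of $\T+\UIP$. Since $E$ has no fixed point, $\zero$ has no closed term in it.

We first observe that a type $(A,r_A)$ over $\Gamma$ has a term as soon as $A(\gamma)$ has a fixed point for every fixed $\gamma\in\Gamma$. Indeed, we choose such a point for every fixed $\gamma$. Every other orbit of $\Gamma$ is free. There we choose a representative $\gamma$, take the element $r_A(\gamma)(0)$, and extend equivariantly.

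To verify $\EM$, we apply this observation to the type $A+\neg A$ in the context $A:\U_n$. Its fibre over a fixed point is $(Y+E^Y)+E$ for some $G$-set $Y$. If $Y$ has a fixed point, we are done. Otherwise $Y$ is free, so there is an equivariant map $Y\to E$. Such a map is a fixed point of $E^Y$.

The underlying type of $\Const$ is
\[
\Sigma(\kappa:E^E).\;\bigl((\la x\,y.\,\kappa\,x)=(\la x\,y.\,\kappa\,y)\bigr)+E.
\]
Suppose that $(\kappa,p)$ is a fixed point. Then $p$ lies in the left summand, because $E$ has no fixed point. Thus $\kappa$ is constant. But $\kappa$ is also equivariant, so its value is a fixed point of $E$, which is impossible.

By $\EM$, the type $\Const+\neg\Const$ has a closed term in $\M^E$. This is a fixed point of a sum of three $G$-sets, namely the underlying types of $\Const$ and $\neg\Const$, and $E$. The first and the last have no fixed point. So $\neg\Const$ has a closed term.
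\end{proof}

\begin{thm}[Separated types]\label{separated}
It is consistent with $\T$ that there is a type $A:\U_0$ satisfying $\Sep(A)$ and $\neg\isSet(A)$. Hence $\T$ does not prove $\Hed$, although $\Ts$ does.
\end{thm}

\begin{proof}
By Lemma~\ref{consequences}, $\Ts$ proves $\Hed$. Let $\M$ be the groupoid model sliced over $BG$, as in Example~\ref{groupoids}. Then $E$ is a closed discrete type of $\M$ without closed terms. So $\M^E$ is a model of $\T$ in which $\zero$ has no closed term.

Let $H$ be a second copy of $\mathbb Z/2$. Let $A$ be the constant family $BH$, and let $r_A$ be the constant map to its unique object $o$.

We show that $\Sep(A)$ has a closed term. The context $x:A,\,y:A$ is the groupoid $B(G\times H\times H)$. Over it, the identity type $x=y$ of $\M$ is the set $X=\{0,1\}$, with the action
\[
(g,h_1,h_2)\cdot p=h_2+p-h_1.
\]
The actions on $X$ and $E$ factor through the surjection $(g,h_1,h_2)\mapsto(g,h_2-h_1)$ onto $K:=G\times H$. The group $G$ acts only on $E$, and the group $H$ acts only on $X$. In $\M^E$, the type $x=y$ has underlying set $X+E$, and the type $\neg\neg(x=y)$ has underlying set
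\[
F:=\bigl((X+E)\to E\bigr)\to E.
\]
It suffices to find a $K$-equivariant map $F\to X+E$. Such a map can be defined orbit by orbit, provided that the stabilizer of every $\Phi\in F$ fixes a point of $X+E$.

Let $d:=(1,1)\in K$. This element exchanges the two points of $X$ and also those of $E$. Let $f:X+E\to E$ be the identity of $\{0,1\}$ on each summand. Then $f$ is fixed by $d$. If some $\Phi\in F$ were fixed by $d$, then $\Phi(f)$ would be a point of $E$ fixed by $d$, and there is none.

So no stabilizer contains $d$. The subgroups of $K$ that do not contain $d$ are the trivial group, $G\times\{0\}$, and $\{0\}\times H$. The first two fix the points of $X$, and the third fixes the points of $E$. This proves $\Sep(A)$.

Finally, $\inl\,0$ and $\inl\,1$ are closed terms of type $o=_Ao$ in $\M^E$. They are distinct points of a discrete groupoid. Their identity type in $\M^E$ therefore has underlying type $\varnothing+E$, which maps to $E$. So $\neg(\inl\,0=\inl\,1)$ has a closed term in $\M^E$, and hence so does $\neg\isSet(A)$.
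\end{proof}

We turn to the positive results.

\begin{thm}[Closed reflection]\label{reflection}
Let $\Th$ be an extension of $\T$ that proves $\UIP$. Then $\Th$ with the rule of closed reflection is conservative over $\Th$.
\end{thm}

\begin{proof}
By Lemma~\ref{quotient}(2), $\mathcal Q$ is a model of the enlarged theory. By initiality, the interpretation of the enlarged syntax in $\mathcal Q$ restricts to the interpretation of the syntax of $\Th$. So a closed type of $\Th$ that is proved in the enlarged theory has a term in $\mathcal Q$. By Lemma~\ref{quotient}(1), it is proved by $\Th$.
\end{proof}

\begin{rem}
In the presence of $\FE$, an identification in any context gives a closed identification between $\la$-abstractions. Closed reflection then implies the full reflection rule. Thus Theorem~\ref{reflection} contains Hofmann's theorem for $\T$ as a special case.
\end{rem}

\begin{thm}[Axiomatization]\label{exact}
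A closed type of $\T$ is proved by $\Ts+\UIP$ if and only if it is proved by $\T+\UIP+\SE$.
\end{thm}

\begin{proof}
The implication from right to left follows from Lemma~\ref{consequences}(1).

For the converse, let $\Th:=\T+\UIP+\SE$, and let $Z$, $\nu$, and $w$ be the components of the constant of type $\SE$. These are closed terms. Applying closed reflection to $w$ gives
\[
\la x\,y.\,x\equiv\la x\,y.\,y\;:\;Z\to Z\to Z.
\]
By Lemma~\ref{generate}, all the constants of $\Ts$ are then definable, and $(irr)$ holds. This interprets $\Ts+\UIP$ in $\Th$ with closed reflection, leaving the types of $\T$ unchanged. The claim follows from Theorem~\ref{reflection}.
\end{proof}

The axiom $\SE$ is unprovable in $\T+\UIP$ by Theorem~\ref{noncons} and Lemma~\ref{consequences}(2), and it follows from $\FE$. It is strictly weaker than $\FE$.

\begin{prop}
Neither $\Ts+\UIP$ nor $\T+\UIP+\SE$ proves $\FE$.
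\end{prop}

\begin{proof}
Let $\M$ be the model of presheaves on the poset $\{0<1\}$. Its closed terms are the elements at stage $1$. Let $E'$ be the presheaf that is a singleton at stage $0$ and empty at stage $1$.

In $\M^{E'}$, the type $\zero\to\zero\to\zero$ has only one closed term, because $E'$ is subterminal. So $\M^{E'}$ is a model of $\T+\UIP+\SE$, with $Z:=\zero$.

Let $f,g:\zero\to\one+\one$ be the two constant functions. They are pointwise equal in $\T$. Their interpretations differ at stage $0$, so both summands of $(f=g)+E'$ are empty at stage $1$. Hence $f=g$ has no closed term in $\M^{E'}$. The claim for $\Ts+\UIP$ follows from Theorem~\ref{exact}.
\end{proof}

Theorem~\ref{reflection} also applies when irrelevance is imposed on an existing impredicative sort, as in \cite{werner}.

\begin{cor}[Definitional and propositional irrelevance]
Let $\Th$ be an extension of $\T$ with a closed type $\mathsf{Prop}$, a family $\Prf$ over it, and quantifiers
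\[
\mathsf{all}:\Pi(A:\U_m).\,(A\to\mathsf{Prop})\to\mathsf{Prop}
\]
for all $m$. Suppose that these have operations $\mathsf{lam}$ and $\mathsf{app}$ with $\mathsf{app}\,(\mathsf{lam}\,f)\equiv f$. If $\Th$ proves $\UIP$ and $\Pi(P:\mathsf{Prop}).\,\Pi(p\,q:\Prf\,P).\,p=q$, then adding $(irr)$ for $\mathsf{Prop}$ is conservative over $\Th$.
\end{cor}

\begin{proof}
Let $D:=\Sigma(P:\mathsf{Prop}).\,\Prf\,P\times\Prf\,P$. Let $f_1$ and $f_2$ be the closed dependent functions on $D$ that send $(P,p,q)$ to $p$ and to $q$, respectively. The terms $\mathsf{lam}\,f_1$ and $\mathsf{lam}\,f_2$ prove the same proposition, so $\Th$ proves that they are equal. Applying $\mathsf{app}$ gives $f_1=f_2$. After currying, this is a closed identification of the two sides of $(irr)$. We conclude by Theorem~\ref{reflection}.
\end{proof}

\section{Conclusion}\label{conclusion}

Strict propositions are not conservative over intensional Martin-L\"of type theory. They even refute an axiom that is consistent with uniqueness of identity proofs and excluded middle. The elimination of the empty proposition is responsible, since the extension is conservative without it. The same model construction shows that the generalization of Hedberg's theorem to separated types cannot be proved without an additional assumption.

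Over $\UIP$, the new theorems are exactly the consequences of $\SE$, an axiom that lies strictly between the base theory and function extensionality. We have not obtained this description without $\UIP$. The injectivity in Lemma~\ref{fibres} depends on that axiom, and we do not know whether $\Ts$ and $\T+\SE$ prove the same closed types of $\T$. Our countermodels also treat only the predicative system $\T$. Extending them to the full Calculus of Inductive Constructions would require a base model with a proof-relevant impredicative sort.

\end{document}
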